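\documentclass[prb,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Magnetic threshold of a two-dimensional repulsive Fermi gas with strong Rashba spin-orbit coupling: an asymptotically exact variational study}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estimates of the repulsion needed to polarize a two-dimensional Fermi gas with Rashba spin-orbit coupling have so far relied on mean-field methods. We study this threshold for the exact many-body ground state at large Rashba coupling $\lambda_R$. We prove that the ground-state energy converges to the minimum of a functional describing one-dimensional fermions on all the straight lines of the plane. Two consequences follow:
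1) There is a sharp critical repulsion $g_c\simeq\beta_*\,2\pi^2n/(m^3\lambda_R^2)$, where $n$ is the density and $m$ the mass. The number $\beta_*$ is given by a variational formula and satisfies $0.319\le\beta_*\le1$. The local polarization vanishes below $g_c$ and is finite above it.
2) The polarization lies in the plane. It is spatially modulated just above $g_c$, and it approaches saturation as $g/g_c$ grows.
The exact threshold thus decreases as $\lambda_R^{-2}$, whereas the threshold obtained from states polarized out of the plane increases as $\lambda_R^2$.
\end{abstract}

\maketitle

\section{Introduction}

The Rashba spin-orbit (SO) coupling\cite{rashba} has two opposite effects on the magnetism of a two-dimensional (2D) Fermi gas. It locks spin to momentum, which hinders spin alignment. It also turns the band minimum into a ring, which makes it cheap to rearrange the Fermi sea.

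Ambrosetti, Lombardi, Salasnich, Silvestrelli and Toigo\cite{alsst} studied this competition for a contact repulsion $g$. Using Slater determinants polarized along the normal to the plane, they obtained the critical coupling
\begin{equation}
g_c^{\perp}=\frac{2\pi}{m}\max(1,\kappa),\qquad \kappa=\frac{m^2\lambda_R^2}{\pi n}.
\label{old}
\end{equation}
Other trial states lead to a different picture. Berg, Rudner and Kivelson\cite{brk} proposed an in-plane ferromagnet at low density. For Coulomb forces, Hartree-Fock (HF) theory gives both in-plane and out-of-plane phases,\cite{liu} as well as density waves.\cite{simion} The work closest to ours is that of Ruhman and Berg.\cite{rb} From a mean-field theory with ladder-renormalized interactions, they predicted in-plane order at weak coupling, beginning with a spin-density wave whose wave vector is the width of the annular Fermi sea. These methods compare selected states or test linear stability. They cannot exclude a correlated paramagnet of lower energy, or an earlier transition to a state that was not tried.

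In this paper we treat the exact ground state of the Hamiltonian of Ref.~\onlinecite{alsst} for $\kappa\to\infty$, with the thermodynamic limit taken first. We introduce a variational problem and show, by matching lower and upper bounds, that it gives the exact energy. From it we deduce the existence of a sharp magnetic threshold, its dependence on $n$ and $\lambda_R$, and the character of the polarization above it. To our knowledge, none of these had been established for the many-body problem.

\section{Model}

We consider $N=nL^2$ atoms in a square of side $L$ with hard walls. With $\hbar=1$, the Hamiltonian is
\begin{equation}
\hat H=\sum_{j=1}^N\Big[\frac{\hat p^2}{2m}+\lambda_R(\hat p_y\sigma_x-\hat p_x\sigma_y)\Big]_j+g\hat W,
\qquad
\hat W=\int d^2\br\;\hat\psi^\dagger_\uparrow\hat\psi^\dagger_\downarrow\hat\psi_\downarrow\hat\psi_\uparrow .
\end{equation}
A contact interaction in 2D needs a cutoff, so the fields $\hat\psi_\sigma$ retain only wave vectors $|\bk|\le\Lambda$. We assume $\Lambda\ge4m\lambda_R$ and, in the limit $\kappa\to\infty$, that $\ln^2(\Lambda/m\lambda_R)/\kappa\to0$. The results do not otherwise depend on $\Lambda$.

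For $\kappa>1$ the free Fermi sea is an annulus of mean radius $m\lambda_R$ and half-width $q_F=\pi n/(m\lambda_R)$. We write
\begin{equation}
g=\beta\,\frac{2\pi^2n}{m^3\lambda_R^2}=\frac{2\pi\beta}{m\kappa}.
\end{equation}
Lengths will be measured in units of $1/q_F$, and energies in units of $q_F^2/2m$ from the band bottom. In terms of the rotated Pauli matrices $(\tau_0,\tau_1,\tau_2,\tau_3)=(1,\sigma_y,-\sigma_x,\sigma_z)$,
\begin{equation}
\hat H=\sum_j\hat h_j+\frac{4\pi\beta}{\kappa}\hat W,\qquad
\hat h=(\boldsymbol\tau\cdot\hat\bp-\kappa)^2,\qquad n=\frac\kappa\pi .
\end{equation}
The lowest eigenvalue is denoted by $E$, and $\langle\cdot\rangle$ is the expectation in any ground state $\Phi$.

A magnetic ground state can have zero mean spin, by symmetry or because it is modulated. We therefore use the mean square of the local polarization. Let $\hat n_\alpha=\hat\psi^\dagger\tau_\alpha\hat\psi$. Let $w(\br)=Q^2w_1(Q\br)$ be a radial window whose Fourier transform $\tilde w$ is smooth, lies in $[0,1]$, equals $1$ for $q\le Q$ and vanishes for $q\ge2Q$. We define
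\begin{equation}
P_\alpha^2=\frac1{nN}\int d^2\br\,\big\langle:\!(w*\hat n_\alpha)^2(\br)\!:\big\rangle,\qquad
P_\parallel^2=P_1^2+P_2^2,\qquad P_z^2=P_3^2 .
\label{P}
\end{equation}
Normal ordering removes the shot noise. To detect a modulation we also use a broad window $G_R(\br)=R^{-2}\zeta^2(\br/R)$, where $\zeta$ is real, smooth, radial, supported in the unit disc and normalized in $L^2$. The quantity $P^2_{\parallel,R}$ is defined like $P_\parallel^2$, with $G_R*w$ in place of $w$.

Limits are taken at fixed $\beta$ and $R$, in the order $L\to\infty$, $\kappa\to\infty$, $Q\to\infty$, and $o(1)$ denotes a quantity that vanishes in this iterated limit. The window $w$ is thus small compared with $1/q_F$, yet contains a diverging number of atoms. Constants $C$ are independent of $L$, $\kappa$, $Q$ and $R$.

\section{Variational Procedure}

An atom with momentum near $\kappa\be_\theta$, where $\be_\theta=(\cos\theta,\sin\theta)$, has $\boldsymbol\tau\simeq\be_\theta$. Its energy is almost independent of the transverse momentum, so it can be confined to a line parallel to $\be_\theta$ at negligible cost. This suggests one-dimensional variables, as in Luther's treatment of Fermi surfaces\cite{luther} and in the density matrix functional for atoms in strong magnetic fields.\cite{lsy}

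We label the oriented lines by $(\theta,s)$, with $\br=t\be_\theta+s\be_\theta^\perp$. A \emph{configuration} is a measurable family of density matrices $0\le a_{\theta s}\le1$ on $L^2(\mathbb R,dt)$, whose densities $\rho_\theta(\br)=a_{\theta s}(t,t)$ vanish outside a square of some side $\ell$. Denoting the average over $\theta\in[0,2\pi)$ by a bar, and $p=-i\partial_t$, we set
\begin{equation}
\rho=\overline{\rho_\theta},\qquad \bM=\overline{\rho_\theta\be_\theta},\qquad
\cN=\int\rho\,d^2\br,\qquad \cT=\overline{\int ds\,\Tr p^2a_{\theta s}} .
\end{equation}
The energy functional and its infimum are
\begin{equation}
\cF_\beta=\cT+\pi\beta\int(\rho^2-|\bM|^2)\,d^2\br,\qquad
f_\beta(\nu)=\inf_{\ell,\,a:\ \cN\ge\nu\ell^2}\frac{\cF_\beta}{\ell^2},\qquad
e(\beta)=\pi f_\beta(1/\pi).
\label{F}
\end{equation}

Since $|\bM|\le\rho$, multiplying $a$ by a constant smaller than one lowers $\cF_\beta$. We may therefore impose $\cN=\nu\ell^2$. Filling a large square with copies of two configurations shows that $f_\beta$ is convex, hence continuous for $\nu>0$. A cutoff $a\to\chi a\chi$, with $0\le\chi(\br)\le1$, does not increase the interaction term and raises $\sqrt\cT$ by at most $\|\nabla\chi\|_\infty\sqrt\cN$. Uniform or periodic families $a_{\theta s}$ can thus be used as trial states.

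Our basic result is that this variational problem is asymptotically exact. For every $\beta\ge0$,
\begin{equation}
E/N=e(\beta)+o(1).
\label{exact}
\end{equation}
Moreover, to every ground state we can associate a random configuration, with $\ell=L+O(\sqrt L)$, such that
\begin{gather}
\frac{\pi}{L^2}\EE\,\cN=1+o(1),\qquad \frac{\pi}{L^2}\EE\,\cF_\beta\le\frac EN+o(1),\label{map1}\\
P_\parallel^2=\frac{\pi^2}{L^2}\EE\|\bM\|^2+o(1),\qquad
P_{\parallel,R}^2=\frac{\pi^2}{L^2}\EE\|G_R*\bM\|^2+o(1),\qquad P_z^2=o(1).\label{map2}
\end{gather}
Here $\EE$ is the statistical average and $\|\cdot\|$ the $L^2$ norm. Equations~\eqref{map1} and \eqref{map2} are proved in Appendix~\ref{lower}. By convexity and continuity of $f_\beta$, Eq.~\eqref{map1} gives the lower bound in Eq.~\eqref{exact}. The upper bound is proved in Appendix~\ref{upper}.

\section{Results}

The polarization is controlled by two bounds on its kinetic cost, derived in Appendix~\ref{formulas}. Every configuration satisfies
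\begin{align}
\cT-\cN+\frac{2\ell^2}{3\pi}&\ge\pi\beta_0\|\bM\|^2,\qquad
\beta_0=\frac34\Big(1+\frac{9\pi^2}{128}\ln7\Big)^{-1}>0.319,\label{K1}\\
\cT-\cN+\frac{2(\ell+2R)^2}{3\pi}&\ge\frac{8\pi}5\|G_R*\bM\|^2-\frac{C\cN}{R^2}.\label{K2}
\end{align}

The unpolarized Fermi sea corresponds to $a_{\theta s}=\Theta(1-p^2)$ and has energy $\frac13+\beta$ per atom. From Eq.~\eqref{F} we find $e(\beta)=\frac13+\beta$ for $\beta\le\beta_*$ and $e(\beta)<\frac13+\beta$ for $\beta>\beta_*$, where
\begin{equation}
\beta_*=\inf\frac{\cT-\ell^2/3\pi}{\pi\int_{\rm square}\big[|\bM|^2-(\rho-1/\pi)^2\big]d^2\br}.
\label{bstar}
\end{equation}
The infimum runs over configurations with $\cN=\ell^2/\pi$ and a positive denominator. Equation~\eqref{K1} gives $\beta_*\ge\beta_0$. A spin-density wave of wave vector $2q_F$ lowers the energy whenever $\beta>1$ (Appendix~\ref{formulas}), so $\beta_*\le1$.

We now show that $\beta_*$ is the magnetic threshold of the exact ground state. Let first $\beta<\beta'<\beta_*$. The random configuration associated with a ground state at coupling $\beta$ satisfies $\pi\EE\cF_\beta/L^2\le\frac13+\beta+o(1)$. By convexity of $f_{\beta'}$ it also satisfies $\pi\EE\cF_{\beta'}/L^2\ge\frac13+\beta'-o(1)$. Since $(\beta'-\beta)\cT=\beta'\cF_\beta-\beta\cF_{\beta'}$, we obtain $\pi\EE\cT/L^2\le\frac13+o(1)$. Equations~\eqref{K1} and \eqref{map2} then give
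\begin{equation}
P_\parallel^2=o(1)\qquad\text{for }\beta<\beta_* .
\end{equation}
In the opposite case we use $\cT\ge\cN-2\ell^2/3\pi$ and $\int\rho^2\ge\cN^2/\ell^2$. These give $e(\beta)\ge\frac13+\beta-\beta P_\parallel^2-o(1)$, that is,
\begin{equation}
P_\parallel^2\ge D(\beta)-o(1),\qquad D(\beta)=\frac{\frac13+\beta-e(\beta)}{\beta}>0\qquad\text{for }\beta>\beta_* .
\label{above}
\end{equation}
The normal component $P_z^2$ vanishes on both sides, by Eq.~\eqref{map2}. In physical units, the critical repulsion at large $\kappa$ is therefore
\begin{equation}
\boxed{\;g_c\simeq\beta_*\,\frac{2\pi^2n}{m^3\lambda_R^2},\qquad 0.319\le\beta_*\le1 .\;}
\label{gc}
\end{equation}
Its ratio to the value in Eq.~\eqref{old} is $\beta_*/\kappa^2$.

The state just above $g_c$ is not a uniform ferromagnet. Repeating the last estimate with Eq.~\eqref{K2}, we find
$e(\beta)\ge\frac13+\beta+\frac85P_{\parallel,R}^2-\beta P_\parallel^2-C/R^2-o(1)$. Hence
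\begin{equation}
P_\parallel^2-P^2_{\parallel,R}\ge D(\beta)-C/R^2-o(1)\qquad\text{for }\beta_*<\beta\le8/5 .
\end{equation}
In this range, which extends at least to $1.6\,g_c$, a finite part of the polarization is lost on averaging over a large but fixed multiple of $1/q_F$.

Far above $g_c$ the local polarization saturates. To see this we occupy an arc of the ring, as in Ref.~\onlinecite{brk}. We take $a_{\theta s}=\Theta(\pi/\theta_0-|p|)$ for $|\theta|<\theta_0$, and zero otherwise. This gives
\begin{equation}
e(\beta)\le\frac{\pi^2}{3\theta_0^2}+\beta\Big(1-\frac{\sin^2\theta_0}{\theta_0^2}\Big)\le\frac{\pi^2}{3\theta_0^2}+\frac{\beta\theta_0^2}3 .
\end{equation}
With $\theta_0^2=\pi/\sqrt\beta$, Eq.~\eqref{above} yields $P_\parallel^2\ge1-2\pi/(3\sqrt\beta)-o(1)$.

Two further statements hold without taking $\kappa$ large. First, for every $\kappa>1$ a periodic Slater determinant has lower energy than the unpolarized sea as soon as $g>2\pi/(m\kappa)$. This is the spin-density wave of Ref.~\onlinecite{rb}, whose instability point we evaluate in closed form, with both Rashba bands, in Appendix~\ref{formulas}. Even within HF theory, Eq.~\eqref{old} is thus too large by at least a factor $\kappa^2$ along its whole rising branch.

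Second, the uniform normal polarization $P=N^{-1}\langle\sum_j\sigma_{z,j}\rangle$ is bounded for all $g$. The anticommutator of $\sigma_z$ with $\boldsymbol\tau\cdot\hat\bp-\kappa$ is $-2\kappa\sigma_z$, so the Schwarz inequality gives $\kappa^2P^2\le E/N$. A Fermi disc centered at $\kappa\be_0$, with $\tau_1=1$ for all atoms, has no interaction energy and has energy $2\kappa$ per atom. In the thermodynamic limit every ground state therefore obeys
\begin{equation}
|P|\le\sqrt{2/\kappa}\qquad\text{for all }g\ge0 .
\end{equation}
For $\kappa>2$ this excludes the approach to $P=1$ found with the trial states of Ref.~\onlinecite{alsst}.

\section{Conclusions}

At strong SO coupling, the ground state of the repulsive Rashba gas is governed by the functional \eqref{F}. The gas acquires a local in-plane polarization at the sharp threshold \eqref{gc}, which lies at weak coupling, $mg_c\sim1/\kappa$. Near the threshold the polarization is modulated, as Ref.~\onlinecite{rb} anticipated at the mean-field level.

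We have characterized $\beta_*$ exactly, but located it only within a factor of about three. The order that we establish concerns regions containing a diverging number of atoms. We have not proved order at infinite distance for fixed $\kappa$, and the exact threshold for $\kappa$ of order one remains open.

\appendix

\section{Lower bound}\label{lower}

Appendix~\ref{upper} shows that $E\le CN$. Since $\hat W\ge0$, the kinetic energy $T=\langle\sum_j\hat h_j\rangle$ is also at most $CN$. We set $K=Q^{1/3}$ and $u=w*w$, and note that $\int|u|\le C$. Let $\Pi_K$ be the projector on $\hat h\le K^2$. For $\kappa>K$ its range consists of the plane waves with $\bk$ in the annulus $S=\{|k-\kappa|\le K\}$ and spinor $|\theta_\bk\rangle$. Here $\theta_\bk$ is the direction of $\bk$, and $|\theta\rangle$ is a smooth periodic family of unit spinors with $\boldsymbol\tau\cdot\be_\theta|\theta\rangle=|\theta\rangle$.

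\subsection{Removal of fast atoms}

Let $\hat\psi^{(j)}$ be the part of the cutoff field with $\hat h\le K_j^2$, where $K_j=2^jK$. It coincides with $\hat\psi$ after $O(\ln\Lambda)$ steps. The anticommutation relations and the definition of $T$ give
\begin{equation}
\|\hat\psi^{(j)}_\sigma(\br)\|^2\le CK_j(\kappa+K_j),\qquad
\int d^2\br\,\|(\hat\psi^{(j+1)}_\sigma-\hat\psi^{(j)}_\sigma)\Phi\|^2\le T/K_j^2 .
\end{equation}
Consider the pair amplitude $\mathcal A(\mathbf z)=\hat\psi_{\sigma'}(\br+\mathbf z)\hat\psi_\sigma(\br)\Phi$, with a norm that includes the integral over $\br$ and the spin sums. Let $\mathcal A_K$ be the same amplitude built from $\hat\psi^{(0)}$. We telescope in $j$ and anticommute each difference of fields to the right. This gives, uniformly in $\mathbf z$,
\begin{equation}
\|\mathcal A-\mathcal A_K\|\le C\sqrt T\sum_j\sqrt{1+\kappa/K_j}\le C\sqrt N\big(\sqrt{\kappa/K}+\ln\Lambda\big).
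\label{fast}
\end{equation}
The right side is $o(1)\sqrt{\kappa N}$. The same estimate with $K$ replaced by $2$, together with $\|\mathcal A_2\|^2\le C\kappa N$, shows that $\|\mathcal A\|^2\le C\kappa N$.

Now $\langle\hat W\rangle$ is a bounded quadratic form in $\mathcal A(0)$, and $nNP_\alpha^2$ is the integral against $u(\mathbf z)$ of a bounded quadratic form in $\mathcal A(\mathbf z)$. Hence $|P_\alpha^2|\le C$. Up to errors $o(\kappa N)$, both quantities can be evaluated in the state $\Gamma$ obtained by tracing out all modes outside $\Pi_K$. This state is a mixture of states of definite particle number, and its mean particle number is at least $N-T/K^2$.

\subsection{Reduction to forward scattering}

We next turn the usual kinematics of a thin shell\cite{shankar} into an inequality. On antisymmetric functions, $\hat W$ is the sum of the pair potentials $\delta(\br_i-\br_j)$. We compare $\delta$ with $2u\,\hat S$, where $\hat S=\frac14(1-\sum_{\alpha=1}^3\tau_\alpha\otimes\tau_\alpha)$ is the singlet projector. Both operators conserve the total momentum $\bp$ of the pair.

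Let $\eta=9K/Q$. We call $\bp$ regular if $p\ge\eta\kappa$ and $b_0^2\equiv\kappa^2-p^2/4\ge\eta^2\kappa^2$. If both $\bp/2\pm\mathbf b$ lie in $S$, then
\begin{equation}
|\bp\cdot\mathbf b|\le2\kappa K,\qquad |b^2-b_0^2|\le2\kappa K+K^2 .
\label{geo}
\end{equation}
For regular $\bp$ and large $\kappa$, the components of $\mathbf b$ along and across $\bp$ therefore obey $|b_\parallel|\le2K/\eta$ and $\big||b_\perp|-b_0\big|\le4K/\eta$. Thus $\mathbf b$ lies in one of two opposite rectangles $\pm\mathcal R$. Their diameter is less than $Q$ and their distance exceeds $2Q$.

The singlet amplitude $\phi(\mathbf b)$ is even. The triplet amplitudes are odd and contribute to neither operator. Since $\tilde u=1$ within a rectangle and $\tilde u=0$ between the two, both $\delta$ and $2u\hat S$ have the quadratic form $4(2\pi)^{-2}|\int_{\mathcal R}\phi|^2$. They coincide for regular $\bp$.

For irregular $\bp$ we discard $\delta\ge0$ and bound $u\hat S$. By Eq.~\eqref{geo}, the two momenta are now parallel or antiparallel within an angle $C\eta$. We divide $S$ into sectors $S_j$ of angle comparable to $\eta$. If the first momentum is in $S_j$, the second lies in a set $S_j'$ of area at most $CK\eta\kappa$. The potential $u$ connects only equal or neighboring sectors. We bound each such matrix element by the diagonal elements of $|u|$, using the Schwarz inequality. Since $|u|$ is nonnegative and conserves $\bp$, the restriction on $\bp$ can then be dropped. The irregular part, summed over pairs, is at most
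\begin{equation}
C\sum_{j,\sigma,\sigma'}\iint|u(\br-\br')|\,\big\|\hat\psi_{S_j',\sigma'}(\br')\hat\psi_{S_j,\sigma}(\br)\Phi\big\|^2\le CK\eta\kappa N ,
\end{equation}
where we used $\|\hat\psi_{S'_j,\sigma'}(\br')\|^2\le CK\eta\kappa$. As $K\eta=9/K$, we conclude that
\begin{equation}
E/N\ge T/N+\beta\,(P_0^2-P_\parallel^2-P_z^2)-o(1).
\label{forward}
\end{equation}

\subsection{Removal of fluctuations}

We now measure a small sample of the atoms. This device is related to L\'evy-Leblond's splitting of the particles into two groups\cite{ll} and to measurement proofs of de Finetti theorems.\cite{bh}

Let $\varepsilon=\kappa^{-1/2}$. Each atom of $\Gamma$ independently receives one of the labels $\alpha=0,1,2,3$, with probability $\varepsilon$ each, and otherwise stays unlabeled. For an atom with label $\alpha$ we measure the position and $\tau_\alpha$. Given the labels and the outcomes, the unlabeled atoms are in a fermionic state. Its one-body density matrix $\gamma$ is random, and satisfies
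\begin{equation}
0\le\gamma\le\Pi_K,\qquad \EE\gamma=(1-4\varepsilon)\Pi_K\gamma_\Phi\Pi_K ,
\label{gam}
\end{equation}
where $\gamma_\Phi$ is the one-body density matrix of $\Phi$.

Fix $\alpha$, and put $x_j=w(\br-\br_j)\tau_{\alpha,j}$. Define
\begin{equation}
X=\sum_{\rm all}x_j,\qquad A=\frac1{1-4\varepsilon}\sum_{\rm unlabeled}x_j,\qquad B=\frac1\varepsilon\sum_{{\rm label}\ \alpha}x_j .
\end{equation}
The $x_j$ commute. Averaged over the labels, $A$ and $B$ both have mean $X$, and their variances are at most $C\varepsilon^{-1}\sum_jx_j^2$. The integral of this bound over $\br$ is at most $CQ^2N/\varepsilon=o(\kappa N)$. Measurements on atoms with other labels do not affect the joint law of $A$ and $B$.

Since $B$ is known after the measurement, the mean conditional variance of $A$ is at most $\EE\langle(A-B)^2\rangle$, whose integral is $o(\kappa N)$. The conditional mean of $A$ is $w*n_\alpha[\gamma]/(1-4\varepsilon)$, where $n_\alpha[\gamma](\br)={\rm tr}\,\tau_\alpha\gamma(\br,\br)$. Normal ordering changes $\int\langle X^2\rangle$ only by $O(Q^2N)$. Therefore
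\begin{equation}
nNP_\alpha^2=\EE\|w*n_\alpha[\gamma]\|^2+o(\kappa N).
\label{meas}
\end{equation}
The same argument applies to the window $G_R*w$, with the same $\gamma$.

\subsection{Decomposition into lines}

Let $\varphi(y)=\kappa^{-1/8}\varphi_1(\kappa^{-1/4}y)$, where $\varphi_1$ is real, smooth, supported in $[-1,1]$ and normalized in $L^2$. Write $k_\parallel=\bk\cdot\be_\theta$ and $k_\perp=\bk\cdot\be_\theta^\perp$. For a function $f$ on the line, with unitary Fourier transform $\hat f$, define
\begin{equation}
(V_{\theta s}f)(\bk)=1_S(\bk)\,\Theta(k_\parallel)\,\hat f(k_\parallel-\kappa)\,\varphi(k_\perp)e^{-isk_\perp}\,|\theta_\bk\rangle .
\label{V}
\end{equation}
This is a contraction into the range of $\Pi_K$. On its support, $k_\parallel=k+O(\kappa^{-1/2})$ and $\theta_\bk=\theta+O(\kappa^{-3/4})$. Moreover
\begin{equation}
\kappa\,\overline{\int ds\,V_{\theta s}V_{\theta s}^\dagger}=\Pi_K\,\kappa\int d\theta\,\Theta(k_\parallel)\varphi^2(k_\perp)=(1+o(1))\,\Pi_K .
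\label{res}
\end{equation}
We set $a_{\theta s}=V_{\theta s}^\dagger\gamma V_{\theta s}$. Then $0\le a_{\theta s}\le1$ and
\begin{equation}
\kappa\cN=(1+o(1))\Tr\gamma,\qquad \kappa\cT=\Tr\hat h\gamma+o(1)\Tr\gamma .
\label{NT}
\end{equation}

To compare the densities, let $\omega_\alpha(\theta)=(1,\cos\theta,\sin\theta,0)$. Integration over $s$ shows that the Fourier transform of $\kappa\,\overline{\omega_\alpha\rho_\theta}-w*n_\alpha[\gamma]$ is $\int d^2\bk\,\gamma(\bk',\bk)\,d_\alpha(\bk,\bq)$, where $\bk'=\bk+\bq$ and
\begin{equation}
d_\alpha=\kappa\int d\theta\,\omega_\alpha(\theta)\Theta(k_\parallel)\Theta(k'_\parallel)\varphi(k_\perp)\varphi(k'_\perp)-\tilde w(q)\langle\theta_\bk|\tau_\alpha|\theta_{\bk'}\rangle .
\end{equation}
By Eq.~\eqref{res} and the Schwarz inequality, $|d_\alpha|\le3$. For $q\le Q$ both terms tend uniformly to $\omega_\alpha(\theta_\bk)$ as $\kappa\to\infty$, so $d_\alpha\to0$.

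For $q>Q$ we use instead that $S\cap(S-\bq)$ is small. This set lies in a strip of width $4\kappa K/q$, centered at distance $q/2$ from the origin. If $q\le\kappa$, each line of the strip meets $S$ in a length at most $CK$, and the area is at most $C\kappa K^2/Q=C\kappa/K$. If $q>\kappa$, each line meets $S$ in a length at most $4\sqrt{\kappa K}$, and the area is at most $16K^{3/2}\kappa^{1/2}$. Both areas are $o(\kappa)$. The Plancherel identity, the Schwarz inequality in $\bk$ and $\Tr\gamma^2\le\Tr\gamma$ now give
\begin{equation}
\big\|\kappa\,\overline{\omega_\alpha\rho_\theta}-w*n_\alpha[\gamma]\big\|^2\le\Tr\gamma^2\;\sup_\bq\int_{S\cap(S-\bq)}|d_\alpha|^2\,\frac{d^2\bk}{(2\pi)^2}=o(\kappa N).
\label{dens}
\end{equation}
Convolution with $G_R$ preserves this bound.

It remains to confine $a$ to a square. The image under $V_{\theta s}$ of a delta function at the point $\br$ is, up to a phase, the translate by $\br$ of a fixed function $v_\theta$ with $\|v_\theta\|^2\le K$. Since $\gamma\le1$ and $\gamma_\Phi\le1_{\rm box}$, we have
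\begin{equation}
\rho_\theta\le K,\qquad \EE\rho_\theta(\br)\le\int_{\rm box}|v_\theta(\br'-\br)|^2d^2\br' .
\end{equation}
The mean mass farther than $\sqrt L$ from the box is therefore $o(L^2)$ as $L\to\infty$. We remove it with a cutoff $\chi$ satisfying $|\nabla\chi|\le C/\sqrt L$. On average, this changes $\cN$ and the squared norms of the densities by $o(L^2)$, and raises $\cT$ by at most $o(L^2)$. Equations~\eqref{forward}, \eqref{gam}, \eqref{meas}, \eqref{NT} and \eqref{dens} now give Eqs.~\eqref{map1} and \eqref{map2}.

\section{Upper bound}\label{upper}

We use two known results. The Lieb-Thirring inequality\cite{lt} states that $\int a(t,t)^3dt\le C\Tr p^2a$ for $0\le a\le1$. Lieb's variational principle\cite{lieb} states that, for a nonnegative pair interaction, $E$ is at most the HF functional of any $0\le\gamma\le1$ with $\Tr\gamma=N$. Without the cutoff $\Lambda$, this functional is
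\begin{equation}
\Tr\hat h\gamma+\frac{\pi\beta}{\kappa}\int\Big(n_0[\gamma]^2-\sum_{\alpha=1}^3n_\alpha[\gamma]^2\Big)d^2\br .
\label{HF}
\end{equation}

Fix a configuration $a^0$ of finite energy with $\cN=\nu\ell^2$ and $\nu>1/\pi$. Let $a$ consist of copies of $a^0$ filling the box, except for a margin of width of order $\sqrt L$. Let $a'$ be the compression of $a$ to $|p|\le K-1$. With the maps \eqref{V}, define
\begin{equation}
\gamma=c\,\kappa\,\overline{\int ds\,V_{\theta s}a'_{\theta s}V_{\theta s}^\dagger}.
\end{equation}
By Eq.~\eqref{res} we can choose $c=1-o(1)$ so that $\gamma\le\Pi_K$. Also $\Tr\hat h\gamma\le\kappa\cT[a]+o(N)$.

We claim that $n_\alpha[\gamma]/\kappa$ differs from $\overline{\omega_\alpha\rho_\theta}$ by $o(L^2)$, both in $L^1$ and in squared $L^2$ norm. There are three sources of error.

(i) \emph{The compression.} The discarded part of $a$ has mass at most $\cT/(K-1)^2$. By the Schwarz inequality, $\overline{\int|\rho_\theta-\rho'_\theta|}\le CL^2/K$. The Lieb-Thirring inequality gives $\overline{\int|\rho_\theta-\rho_\theta'|^3}\le CL^2$. Interpolation then gives $\overline{\|\rho_\theta-\rho'_\theta\|^2}\le CL^2K^{-1/2}$.

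(ii) \emph{The spinor.} For $|p|\le K-1$ the two step functions in Eq.~\eqref{V} equal one. Replacing $|\theta_\bk\rangle$ by $|\theta\rangle$ changes $V_{\theta s}$ by $O(\kappa^{-3/4})$ in norm, and hence changes $n_\alpha/\kappa$ by $O(\kappa^{-3/4}L^2)$ in $L^1$. These functions are bounded by $CK$, so the squared $L^2$ error is also $o(L^2)$.

(iii) \emph{The transverse profile.} After this replacement, $n_\alpha/\kappa$ equals $c\,\overline{\omega_\alpha\rho'_\theta}$ with each $\rho'_\theta$ averaged across the lines over a width of order $\kappa^{-1/4}$. This averaging contracts $L^1$ and $L^2$, and it tends to the identity on the fixed density of $a^0$. Slightly translated copies have bounded overlap, so the error is $o(1)$ per unit area. The claim follows.

We now replace $\gamma$ by $\chi\gamma\chi$, where $\chi=1$ on the copies, $\chi=0$ outside the box and $|\nabla\chi|\le C/\sqrt L$. This raises the functional \eqref{HF} by at most $o(N)$. The trace is $(\pi\nu-o(1))N>N$, and we reduce it to $N$ by a constant factor, which lowers the energy.

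Finally we restore $\Lambda$. Choose a smooth function of $\hat\bp$ equal to one on $S$ and to zero for $k\ge\Lambda$. Its commutator with $\chi$ has norm $O(L^{-1/2})$, so $\|\Theta(|\hat\bp|-\Lambda)\chi\Pi_K\|=O(L^{-1/2})$. The cutoff thus changes the densities by $o(L^2)$ in $L^1$ as $L\to\infty$. Since they are bounded uniformly in $L$, the energy changes by $o(N)$.

We have shown that $E/N\le\pi\cF_\beta[a^0]/\ell^2+o(1)$. Taking the infimum over $a^0$ and letting $\nu\downarrow1/\pi$ completes the proof of Eq.~\eqref{exact}.

\section{Analytical formulas}\label{formulas}

\subsection{Response of the lines}

For a real potential $U$ on a line, with unitary Fourier transform $\hat U$, direct integration gives the Lindhard formula
\begin{equation}
\iint_{|p'|<1<|p|}\frac{|U(p,p')|^2}{p^2-p'^2}\,dp\,dp'=\frac1{4\pi}\int\cL(q/2)|\hat U(q)|^2dq,\qquad
\cL(y)=\frac1{2y}\ln\Big|\frac{1+y}{1-y}\Big| .
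\label{lind}
\end{equation}
The derivative of $y\cL(y\cos\theta)$ with respect to $y$ is $(1-y^2\cos^2\theta)^{-1}$. Its principal-value average is $(1-y^2)^{-1/2}$ for $y<1$ and zero for $y>1$. Integrating in $y$, with and without the weight $\cos^2\theta$, we find
\begin{equation}
\overline{\cL(y\cos\theta)}=\frac{\arcsin\min(y,1)}{y},\qquad
\overline{\cos^2\theta\,\cL(y\cos\theta)}=\frac{1-\sqrt{(1-y^2)_+}}{y^2}.
\label{avg}
\end{equation}
The second expression has its maximum, equal to $1$, at $y=1$. The average with weight $\sin^2\theta$ increases to $\pi/2-1$ on $y\le1$, and equals $\pi/(2y)-1/y^2\le\pi^2/16$ for $y\ge1$. The mixed average vanishes. For all $\bq$ and all complex vectors $\mathbf v$ we thus have
\begin{equation}
\overline{\cL(\bq\cdot\be_\theta/2)\,|\mathbf v\cdot\be_\theta|^2}\le|\mathbf v|^2 .
\label{Lbound}
\end{equation}
The angular average has removed the one-dimensional Peierls divergence.

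\subsection{Kinetic inequalities}

The positive and negative parts of $\cos\theta$ each have mean square $1/4$. For functions $b_\pm(\theta)\ge0$ and constants $c_\pm>0$, the Schwarz inequality therefore gives
\begin{equation}
\big|\overline{(b_+-b_-)\be_\theta}\big|^2\le\frac14\Big(\frac1{c_+}+\frac1{c_-}\Big)\,\overline{c_+b_+^2+c_-b_-^2}.
\label{elem}
\end{equation}

To prove Eq.~\eqref{K1}, we first fill the exterior of the square with the Fermi sea. Let $\xi=p^2-1$ and $\Pi=\Theta(-\xi)$. Let $\chi\in[0,1]$ be smooth, vanish on the square, and equal one at distances larger than $1$ from it. On each line $0\le a+\chi\Pi\chi\le1$, and we set $\Delta=a+\chi\Pi\chi-\Pi$. The added part is isotropic, so $\Delta$ has the same $\bM$ as $a$. Its energy is
\begin{equation}
\mathcal D=\overline{\int ds\,\Tr\xi\Delta}=\cT-\cN+\frac2{3\pi}\int(1-\chi^2)+\frac1{2\pi}\int|\nabla\chi|^2=\cT-\cN+\frac{2\ell^2}{3\pi}+O(\ell+1).
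\end{equation}
Following Frank, Lewin, Lieb and Seiringer,\cite{flls} we split $\Delta$ into blocks with respect to $|p|>1$ (index $+$) and $|p|<1$ (index $-$). The operator $Y=\Delta^{++}-\Delta^{--}$ satisfies $0\le Y\le1$, $\Delta^2\le Y$ and $\Tr\xi\Delta=\Tr|\xi|Y$.

Let $X_\mu=\Theta(Y-\mu)$ and $d(\mu)=\overline{\int ds\Tr|\xi|X_\mu}$, for $0<\mu<1$. Since $Y=\int X_\mu\,d\mu$ and $Y^2=\int2\mu X_\mu\,d\mu$, we have $\mathcal D=\int d(\mu)\,d\mu$. The diagonal blocks of $\Delta^2\le Y$ give
\begin{equation}
\overline{\int ds\iint(p^2-p'^2)|\Delta^{+-}(p,p')|^2\,dp\,dp'}\le\int_0^1(1-2\mu)\,d(\mu)\,d\mu\equiv I_1 .
\end{equation}
Let $\bM_{\rm od}$ be the contribution of the off-diagonal blocks to $\bM$. For a real test field $\mathbf v(\br)$, we apply the Schwarz inequality and Eq.~\eqref{lind} with $U=\mathbf v\cdot\be_\theta$. The Plancherel identity in $s$ and Eq.~\eqref{Lbound} then give $|\int\mathbf v\cdot\bM_{\rm od}|\le2(I_1\|\mathbf v\|^2/4\pi)^{1/2}$. Hence
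\begin{equation}
\pi\|\bM_{\rm od}\|^2\le I_1 .
\label{od}
\end{equation}

For the diagonal blocks we use Rumin's method,\cite{rumin} with the smooth momentum decomposition of Ref.~\onlinecite{fhjn}. The function $F(y)=[1+(\pi y/4)^2]^{-1}$ satisfies $\int_0^\infty F^2dy=1$ and $\int_0^\infty(1-F)^2y^{-2}dy=\pi^2/16$. The number of states per unit length with $|\xi|<\epsilon$ is at most $\nu_\pm\epsilon$ in the two subspaces, where $\nu_+=1/2\pi$ and $\nu_-=1/\pi$.

Let $0\le X\le1$ act in one of these subspaces, and let $\rho_X$ be its density. Put $F_\epsilon=F(\epsilon/|\xi|)$. Since $1-F_\epsilon$ decreases with $|\xi|$, the density of $(1-F_\epsilon)X(1-F_\epsilon)$ is at most $\pi^2\nu_\pm\epsilon/16$. The triangle inequality for square roots of densities gives
\begin{equation}
\Tr|\xi|X=\int_0^\infty\!d\epsilon\,\Tr F_\epsilon XF_\epsilon\ge\int dt\int_0^\infty\!d\epsilon\Big(\sqrt{\rho_X}-\frac\pi4\sqrt{\nu_\pm\epsilon}\Big)_+^2=\frac{8}{3\pi^2\nu_\pm}\int\rho_X^2\,dt .
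\end{equation}
We apply this to the two blocks of $X_\mu$, and use Eq.~\eqref{elem} with $c_+=16/3\pi$ and $c_-=8/3\pi$. The contribution $\bM_\mu$ of $X_\mu^{++}-X_\mu^{--}$ then obeys $\pi\|\bM_\mu\|^2\le(9\pi^2/64)\,d(\mu)$.

Put $I_2=\int_0^1(2\mu+\frac13)\,d(\mu)\,d\mu$. The Schwarz inequality gives $(\int\sqrt{d(\mu)}\,d\mu)^2\le\frac12I_2\ln7$. Since $\bM=\bM_{\rm od}+\int\bM_\mu\,d\mu$ and $I_1+I_2=\frac43\mathcal D$, Eq.~\eqref{od} leads to
\begin{equation}
\pi\|\bM\|^2\le\Big[\sqrt{I_1}+\Big(\frac{9\pi^2\ln7}{128}I_2\Big)^{1/2}\Big]^2\le\Big(1+\frac{9\pi^2\ln7}{128}\Big)(I_1+I_2)=\frac{\mathcal D}{\beta_0}.
\end{equation}
Applying this to a large square filled with copies of $a$ removes the term $O(\ell+1)$ and proves Eq.~\eqref{K1}.

For Eq.~\eqref{K2} we use coherent states.\cite{liebrmp} Let $f_{\br,p}$ be the restriction of $\sqrt{G_R(\cdot-\br)}\,e^{ipt}$ to the line $(\theta,s)$, and define $\mathcal H_\theta(\br,p)=\int ds\,\langle f_{\br,p}|a_{\theta s}|f_{\br,p}\rangle$. Then
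\begin{equation}
0\le\mathcal H_\theta\le1,\qquad \int\frac{dp}{2\pi}\mathcal H_\theta=G_R*\rho_\theta,\qquad
\overline{\int d^2\br\int\frac{dp}{2\pi}\,p^2\mathcal H_\theta}=\cT+\frac{\|\partial_x\zeta\|^2}{R^2}\cN .
\end{equation}
At fixed density, the last integral over $p$ is smallest for a filled interval. It is therefore at least $y_\theta^3/3\pi$, where $y_\theta=\pi G_R*\rho_\theta$. For $y\ge0$,
\begin{equation}
y^3-3y+2=(y-1)^2(y+2)\ge3(y-1)_+^2+2(1-y)_+^2 .
\end{equation}
Equation~\eqref{elem} thus gives $\overline{y_\theta^3}\ge3\pi G_R*\rho-2+\frac{24}5\pi^2|G_R*\bM|^2$. Integration over the square of side $\ell+2R$ proves Eq.~\eqref{K2}.

\subsection{Spin-density wave}

We apply the Thouless stability test\cite{thouless} both to the HF functional \eqref{HF} at any $\kappa>1$ and to $\kappa\cF_\beta$. The perturbation is $O=\tau_1\cos2x$ in the first case and $O=\cos\theta\cos2x$ in the second.

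Let $Z$ have matrix elements $O_{fi}/(\epsilon_f-\epsilon_i)$ from occupied states $i$ to empty states $f$, restricted to $\epsilon_f-\epsilon_i>\delta$. Let $J_\delta$ be the corresponding sum of $|O_{fi}|^2/(\epsilon_f-\epsilon_i)$ per unit area, with the weight $\kappa$ included for the lines. We rotate the Fermi sea by $\exp[\varepsilon(Z-Z^\dagger)]$. The generator is bounded, shifts momenta by fixed amounts and acts on a bounded set of momenta, so the expansion in $\varepsilon$ converges uniformly. In the HF case these momenta satisfy $k\le\kappa+3<\Lambda$, and the cutoff plays no role.

The kinetic energy density increases by $\varepsilon^2J_\delta+O(\varepsilon^3)$. The spatial mean of $n_1\cos2x$ is $2\varepsilon J_\delta+O(\varepsilon^2)$, so the mean of $n_1^2$ is at least $8\varepsilon^2J_\delta^2+O(\varepsilon^3)$. The mean density is unchanged. The density has no first-order modulation, because $O$ is odd under time reversal, which on the lines is $\theta\to\theta+\pi$. The change of the energy density is therefore at most
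\begin{equation}
\varepsilon^2J_\delta\,(1-8\pi\beta J_\delta/\kappa)+O(\varepsilon^3).
\label{sdw}
\end{equation}
As $\delta\downarrow0$, $J_\delta$ increases to a limit $J$. We show that $J=\kappa/8\pi$ in both cases. Expression~\eqref{sdw} is then negative for $\beta>1$, if first $\delta$ and then $\varepsilon$ are chosen small.

For the lines, Eqs.~\eqref{lind} and \eqref{avg} give $J=(\kappa/8\pi)\,\overline{\cos^2\theta\,\cL(\cos\theta)}=\kappa/8\pi$.

At finite $\kappa$, let $\bq=2\be_0$, $\hat d=\boldsymbol\tau\cdot(\bk+\bq)$ and $\bar k=2\kappa-k$. Then $q\tau_1|\theta_\bk\rangle=(\hat d-k)|\theta_\bk\rangle$, and the energy denominator is $(\hat d-k)(\hat d-\bar k)$. Transitions between two occupied states cancel in pairs, so we may sum over all final states with a principal value. The transfers $\pm\bq$ contribute equally, and
\begin{equation}
J=\frac1{2q^2}\,{\rm PV}\!\!\int_{|k-\kappa|<1}\frac{d^2\bk}{(2\pi)^2}\Big\langle\theta_\bk\Big|\frac{\hat d-k}{\hat d-\bar k}\Big|\theta_\bk\Big\rangle
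=\frac1{2q^2}\,{\rm PV}\!\!\int_{|k-\kappa|<1}\frac{d^2\bk}{(2\pi)^2}\Big[1+\frac{(\bar k-k)(2\kappa+q\cos\theta_\bk)}{k^2+q^2-\bar k^2+2kq\cos\theta_\bk}\Big].
\end{equation}
To justify the principal value, replace $\bar k$ by $\bar k+i\delta$ in the first expression and take the real part. The cancellation between occupied states remains exact, and the remaining terms converge monotonically. The angular average of the inverse denominator is bounded in modulus by $[(4\kappa^2-q^2)(q^2-4(k-\kappa)^2)]^{-1/2}$, which is integrable in $k$.

Since $|k-\bar k|<q<k+\bar k$, the denominator changes sign on each circle of fixed $k$, and the principal-value average of its inverse vanishes. The bracket therefore averages to $1+(\bar k-k)/2k=\kappa/k$. This gives $J=\kappa/(2\pi q^2)=\kappa/8\pi$, as claimed.

\end{document}
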